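\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ie}{\mathcal I_e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Exclusion with jumps of infinite mean]{A classification theorem for the stationary measures of the exclusion process with jumps of infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the stationary measures of the exclusion process on $\Z$ whose jump law satisfies
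$$p(z)+p(-z)\asymp |z|^{-1-\alpha},\qquad 0<\alpha<1,$$
with no restriction on its asymmetry. The extremal ones are the Bernoulli measures, unless, possibly after a reflection,
$$\sum_{z\ge1}z^{1+\alpha}p(-z)<\infty .$$
In that case one has to add exactly the translates of one blocking measure. This is the counterpart, for jumps of infinite mean, of a theorem of Bramson, Liggett and Mountford. For the analogous laws on $\Z^d$ we prove that only Bernoulli measures occur, unless the long jumps are asymptotically confined to a half-space.
\end{abstract}

\maketitle

\section{Introduction}

In the exclusion process, particles move on $\Z^d$ as random walks with jump law $p$, and jumps onto occupied sites are suppressed. Particles are conserved, and to each density $a\in[0,1]$ there corresponds an equilibrium, the Bernoulli product measure $\nu_a$. A drift may also produce a traffic jam, with an empty region on one side and a full region on the other. A basic question, going back to Liggett \cite{L76}, is to decide when such a jam is stationary and whether any other stationary state exists. For jumps of finite mean, Bramson, Liggett and Mountford \cite{BLM} obtained the following result.

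\medskip

{\it Let $p$ be irreducible on $\Z$, with $\sum|z|p(z)<\infty$ and $\sum zp(z)>0$. Then the extremal stationary measures are either the $\nu_a$ alone, or the $\nu_a$ together with the translates of one measure whose density tends to $0$ at $-\infty$ and to $1$ at $+\infty$.}

\medskip

The second case occurs when $p$ has finite range \cite{BM}, and under the further conditions given in \cite{BLM,FLS}. Only the $\nu_a$ occur when the mean is zero \cite[Chapter VIII]{L85}. We refer to \cite{BL} for a summary of these results and for the situation in higher dimensions.

A finite first moment means that the rate of the jumps across a bond is bounded, and the classical coupling argument depends on this. When the first moment is infinite, the stationary measures are known for symmetric $p$, and the translation invariant ones are known in general \cite[Chapter VIII]{L85}. Asymmetric processes with long jumps have been studied through their hydrodynamic limits \cite{SS,GKX} and their fluctuations \cite{GJ}, but we know of no classification of their stationary measures in the literature.

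Here we consider probabilities $p$ on $\Z^d\setminus\{0\}$ whose symmetrization $s(z):=p(z)+p(-z)$ satisfies, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{H}
\lambda|z|^{-d-\alpha}\le s(z)\le\Lambda|z|^{-d-\alpha}\quad\mbox{for all large }|z|,\qquad 0<\alpha<1 .
\end{equation}
Nothing is assumed on how $s(z)$ is shared between $z$ and $-z$. The law may be totally asymmetric, and its preferred direction may change from one scale to another.

\subsection*{Stationary measures}
The process $\eta_t\in\{0,1\}^{\Z^d}$ has semigroup $P_t$ and generator
$$\cL F(\eta)=\sum_{x,y}p(y-x)\eta(x)(1-\eta(y))\big(F(\eta^{xy})-F(\eta)\big),$$
where $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. We denote by $\Ie$ the set of extremal stationary probability measures. Every stationary measure is a mixture of these.

\subsection*{Blocking measures}
A measure on $\{0,1\}^\Z$ is a \emph{profile measure} if its density tends to $0$ at $-\infty$ and to $1$ at $+\infty$. It is a \emph{blocking measure} if it is carried by the configurations such that
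$$\sum_{x\le0}\eta(x)+\sum_{x>0}(1-\eta(x))<\infty .$$

We can now state the main result.

\begin{theorem}\label{MAIN}
Let $d=1$ and assume \eqref{H}. Assume also that $1$ or $-1$ is a sum of points of the support of $p$. Put
$$m_\pm:=\sum_{z\ge1}z^{1+\alpha}p(\pm z).$$
\begin{itemize}
\item[i)] If $m_+=m_-=\infty$, then $\Ie=\{\nu_a:0\le a\le1\}$.
\item[ii)] If $m_-<\infty$, then $\Ie=\{\nu_a:0\le a\le1\}\cup\{\mu_n:n\in\Z\}$, where the $\mu_n$ are the translates of one blocking measure.
\item[iii)] If $m_+<\infty$, the mirror image of {\rm ii)} holds.
\end{itemize}
\end{theorem}

By \eqref{H}, at most one of $m_\pm$ is finite. The assumption on the support is weaker than irreducibility, and it is used only to count the blocking measures. In arbitrary dimension we have the following Liouville theorem.

\begin{theorem}\label{MAIN2}
Let $d\ge1$. If \eqref{H} holds and
\begin{equation}\label{ND}
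\limsup_{R\to\infty}\ R^\alpha\inf_{|e|=1}\sum_{z\cdot e\ge R}p(z)>0,
\end{equation}
then $\Ie=\{\nu_a:0\le a\le1\}$.
\end{theorem}

Some condition of this kind is needed. If $p$ is supported in $\{z\cdot e\ge0\}$, the configuration that fills this half-space never moves.

The proofs use the basic coupling \cite{L76} and the microscopic entropy inequality of Rezakhanlou \cite{R}, with weights of the kind used for nonlocal diffusion in \cite{BV}. The macroscopic equation is the one found by Sethuraman and Shahar \cite{SS}. From the theory of PDE we borrow the barrier driven by an ODE of Silvestre \cite{Si}, the commutator estimate of Constantin, E and Titi \cite{CET}, and the use of the interaction between positive and negative parts in a De Giorgi iteration, as in Caffarelli, Chan and Vasseur \cite{CCV}.

The plan is the following. In Section \ref{macro} we show that an ancient solution of the macroscopic equation is either continuous at the origin or the indicator of a half-space. In Section \ref{micro} we look at a stationary process from far away, and prove that continuity of one limit forces the measure to be exactly Bernoulli. This gives Theorem \ref{MAIN2}. Section \ref{block} deals with the other alternative in dimension one and completes the proof of Theorem \ref{MAIN}. Some consequences, and the cases that remain open, are collected in the last section. The letters $c,C$ stand for positive constants that may change from line to line.

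\section{Continuity for the macroscopic equation}\label{macro}

Let $k\ge0$ be a measurable function on $\R^d$ such that
\begin{equation}\label{Hk}
\lambda|z|^{-d-\alpha}\le k(z)+k(-z)\le\Lambda|z|^{-d-\alpha}.
\end{equation}

\begin{definition}
A measurable function $\rho:\R^d\times(-\infty,0]\to[0,1]$ is an admissible solution with kernel $k$ if the following hold.
\begin{itemize}
\item[i)] For all $\varphi\in C_c^\infty(\R^d)$ and $t_1<t_2\le0$,
\begin{equation}\label{weak}
\int\varphi\rho\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\iint k(y-x)\rho(x,t)(1-\rho(y,t))(\varphi(y)-\varphi(x))\,dx\,dy\,dt .
\end{equation}
\item[ii)] There is $C_0$ such that, for all $x_0\in\R^d$ and $r>0$,
\begin{equation}\label{cubic}
\int_{-r^\alpha}^0\iint_{B_r(x_0)\times B_r(x_0)}\frac{|\rho(x,t)-\rho(y,t)|^3}{|x-y|^{d+\alpha}}\,dx\,dy\,dt\le C_0r^d .
\end{equation}
\end{itemize}
\end{definition}

This class is invariant, with the same constants, under space translations and under the scaling $\rho(rx,r^\alpha t)$, $r^{d+\alpha}k(rz)$. Moreover, $1-\rho$ is admissible with kernel $k(-z)$. We write $\rho^*(x_0)$ and $\rho_*(x_0)$ for the limits, as $r\to0$, of the essential supremum and infimum of $\rho$ on $B_r(x_0)\times(-r^\alpha,0)$.

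\begin{theorem}\label{dich}
Let $\rho$ be an admissible solution. Then either $\rho_*(0)=\rho^*(0)$, or there is a unit vector $e$ such that
\begin{equation}\label{half}
\rho(x,t)=\one_{\{x\cdot e>0\}}\ \mbox{ a.e.,}\qquad k=0\ \mbox{ a.e. in }\{z\cdot e<0\}.
\end{equation}
\end{theorem}

To prepare the proof, put $q_b(z):=b\,k(z)+(1-b)k(-z)$ and, for bounded Lipschitz $u$,
$$\cN u(x):=\int q_{u(x)}(z)\big(u(x+z)-u(x)\big)\,dz .$$
If $k$ is restricted to a symmetric set away from the origin, then $k(z)-k(-z)$ has integral zero, and
\begin{equation}\label{flux}
\cN u(x)=\int\big[k(x-y)u(y)(1-u(x))-k(y-x)u(x)(1-u(y))\big]\,dy .
\end{equation}
Thus \eqref{weak} is the weak form of $\rho_t=\cN\rho$.

\begin{lemma}[A growth lemma]\label{growth}
Given $m,\tau>0$, there are $M\ge5$ and $\vartheta>0$, depending only on $m,\tau,d,\alpha,\Lambda,C_0$, with the following property. If $b\in[0,1]$, $\rho\le b$ in $B_M\times(-\tau,0)$ and
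$$\int_{-\tau}^0\int_{1<|z|<2}q_b(z)(b-\rho(z,t))\,dz\,dt\ge m,$$
then $\rho^*(0)\le b-\vartheta$.
\end{lemma}

\begin{proof}
For $0<\eps\le1$, let $e_\eps(t)^3$ be the integral of the quotient in \eqref{cubic} over the $x,y\in B_8$ with $|x-y|\le2\eps$. Then $\int_{-\tau}^0e_1^3\,dt\le C$, and $\int_{-\tau}^0e_\eps^3\,dt\to0$ as $\eps\to0$. Comparing both $\rho(x+h,t)$ and $\rho(x,t)$ with $\rho(y,t)$, and averaging over $y\in B_\eps(x)$, we get
\begin{equation}\label{besov}
\|\rho(\cdot+h,t)-\rho(\cdot,t)\|_{L^3(B_4)}\le C\eps^{\alpha/3}e_\eps(t),\qquad |h|\le\eps .
\end{equation}
Hence we can fix $r\le1/4$, depending only on the listed constants, so that
$$g(t):=\inf_{|x|\le4r}\int_{1<|z|<2}q_b(z)(b-\rho(x+z,t))\,dz$$
satisfies $\int_{-\tau}^0g\,dt\ge m/2$. Also $0\le g\le Cb$. For a large $C_1$, independent of $M$, we define on $[-\tau,0]$
\begin{gather*}
\chi(x,t):=\big(r(2-t/\tau)-|x|\big)_+,\qquad \gamma'=g-C_1\gamma,\quad\gamma(-\tau)=0,\\
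\psi(x,t):=b+C_1M^{-\alpha}(t+\tau)-\gamma(t)\chi(x,t).
\end{gather*}
Then $\chi\le1$, $0\le\gamma\le b$ and $\psi\ge0$. We claim that $\rho\le\psi$ in $B_1\times(-\tau,0)$. This gives
$$\rho^*(0)\le b+C_1\tau M^{-\alpha}-rm\,e^{-C_1\tau},$$
and the lemma follows by taking $M$ large.

Let $u=\rho_\eps$ be a standard mollification of $\rho$ in space, with $\eps<r$. By \eqref{weak}, $u$ is Lipschitz in $(x,t)$. Put $w:=(u-\psi)_+\one_{B_3}$. Since $u\le b$ in $B_{M-1}$, the function $w$ vanishes outside $\{\chi>0\}\subset B_{3r}$, and also at $t=-\tau$. We split $\cN=\cN_0+\cN_1$ according to $|z|<1$ and $|z|>1$.

For $l>0$ let $S=\{w(\cdot,t)>l\}$ and $v=\psi+l$. If $x\in S$, $y\notin S$ and $|x-y|<1$, then $1\ge u(x)>v(x)\ge0$ and $0\le u(y)\le v(y)$. Integrate \eqref{flux} over $S$, with $k$ restricted to $\delta<|z|<1$. The pairs in $S\times S$ cancel, and on the other pairs the integrand for $u$ is at most the one for $v$. Letting $\delta\to0$,
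$$\int_S\cN_0u\le\int_S\cN_0v\le C\gamma\int_S\int\frac{\min\{\chi(x,t),|z|\}}{|z|^{d+\alpha}}\,dz\,dx\le C\gamma\int_S\chi^{1-\alpha}.$$
Integration in $l$ gives $\int w\,\cN_0u\le C\gamma\int w\chi^{1-\alpha}$.

Where $w>0$ we have $0\le b-u\le\gamma\chi$, and therefore
$$\cN_1u(x)\le\int_{|z|>1}q_b(z)(u(x+z)-b)\,dz+C\gamma\chi\le-g+CM^{-\alpha}+C\gamma\chi .$$
At these points, $-\psi_t=-C_1M^{-\alpha}+(g-C_1\gamma)\chi-\gamma r/\tau$. We choose $C_1\ge C$ so large that $C\chi^{1-\alpha}+C\chi\le r/\tau+C_1\chi$. Adding up, we obtain $\int w(\cN u-\psi_t)\le0$, so
\begin{equation}\label{energy}
\frac{d}{dt}\,\frac12\int w^2\le\mathcal E_\eps(t):=\int w\,(u_t-\cN u).
\end{equation}

It remains to estimate the commutator. By \eqref{weak},
$$\mathcal E_\eps=-\iint k(z)\big(w(x+z)-w(x)\big)\Big[\big(\rho\,\rho(\cdot+z)\big)_\eps(x)-u(x)u(x+z)\Big]dx\,dz .$$
The bracket is a covariance. It is bounded by $\Sigma(x)\Sigma(x+z)$, where $\Sigma^2:=(\rho^2)_\eps-u^2\le1$. From \eqref{besov} we get $\|\Sigma\|_{L^3(B_2)}\le C\eps^{\alpha/3}e_\eps$ and $\|\nabla u\|_{L^3(B_3)}\le C\eps^{\alpha/3-1}e_\eps$. Consequently, using \eqref{besov} again,
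$$\|w(\cdot+z)-w\|_{L^3}\le C(1+e_1)\min\{|z|^{\alpha/3},|z|\eps^{\alpha/3-1}\},\qquad|z|<1 .$$
The integral of this minimum against $k$ is at most $C\eps^{-2\alpha/3}$. The region $|z|>1$ contributes at most $C\|\Sigma\|_{L^1(B_1)}$ to $|\mathcal E_\eps|$. By H\"older's inequality,
$$|\mathcal E_\eps|\le C(1+e_1)e_\eps^2+Ce_\eps,$$
which tends to zero in $L^1(-\tau,0)$. The claim now follows from \eqref{energy}.
\end{proof}

Applied to $1-\rho$, the lemma gives the corresponding statement for a lower bound $a$, with $q_a(z)(\rho-a)$ in the integral.

\begin{proof}[Proof of Theorem \ref{dich}]
Put $a=\rho_*(0)$ and $b=\rho^*(0)$. Suppose first that $0<b-a<1$. Let $m=c(1-b+a)(b-a)$, with $c=c(d,\alpha,\lambda)$ small, and take $M,\vartheta$ from Lemma \ref{growth} with $\tau=1$. Rescale by a small factor $r$, and let $a',b'$ be the essential infimum and supremum of the rescaled solution in $B_M\times(-1,0)$. They tend to $a,b$ as $r\to0$. Since
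$$\min\{q_{a'}(z),q_{b'}(z)\}\ge a'k(z)+(1-b')k(-z),$$
we have, for small $r$,
$$\int_{-1}^0\int_{1<|z|<2}\big[q_{b'}(b'-\rho)+q_{a'}(\rho-a')\big]\ge(b'-a')(1-b'+a')\int_{1<|z|<2}k\ge2m .$$
So $b\le b'-\vartheta$ or $a\ge a'+\vartheta$, which is false for small $r$.

The only case left with $a\ne b$ is $a=0$, $b=1$. Let $E=\{k>0\}$. We apply Lemma \ref{growth} with $b=1$, at all scales and for all $m,\tau$, and find that $\rho=1$ a.e. in $E\times(-\infty,0)$. In the same way $\rho=0$ a.e. in $(-E)\times(-\infty,0)$. By \eqref{Hk}, $E$ and $-E$ are then complementary up to null sets, and $\rho=\one_E$.

If $h$ belongs to the essential support of $\one_E$, then $\rho^*(h)=1$, and the same argument centered at $h$ gives $E+h\subset E$ up to a null set. For any $h\in\R^d$, one of $\pm h$ belongs to this support. Hence every directional derivative of the convolution $U$ of $\one_E$ with a Gaussian has a constant sign. All the values of $\nabla U$ must then be non-negative multiples of one unit vector $e$. It follows that $\one_E$ depends only on $x\cdot e$ and is non-decreasing in it. As $-E$ is the complement of $E$, we conclude that $E=\{x\cdot e>0\}$.
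\end{proof}

\section{Rigidity for stationary measures}\label{micro}

We fix $\mu\in\Ie$. In the basic coupling, each ordered pair $(x,y)$ carries a Poisson clock of rate $p(y-x)$. When it rings, every configuration that has a particle at $x$ and a hole at $y$ performs the jump. Start $\eta$ from $\mu$, and start ordered configurations $\xi^b$ from $\nu_b$, for all rational $b\in[0,1]$. The coupled process is Feller on a compact space. A limit of Ces\`aro averages therefore yields a stationary coupled process $(\eta_t,(\xi^b_t)_b)$, $t\in\R$, such that
$$\eta_t\sim\mu,\qquad\xi^b_t\sim\nu_b,\qquad\xi^b_t\le\xi_t^{b'}\quad\mbox{for }b\le b'.$$
Superscripts are always rational, and $\xi^b\equiv1$ for $b>1$. We write
$$w^b:=(\eta-\xi^b)_+,\qquad v^b:=(\xi^b-\eta)_+ .$$

\begin{definition}
A pair $(\rho,k)$ is a blow-down of a realization of this process if, along a sequence of integers $R\to\infty$, the following limits hold in the weak-$*$ sense of $L^\infty$:
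\begin{itemize}
\item[i)] $R^{d+\alpha}p(\lfloor R\,\cdot\rfloor)\to k$, locally in $\R^d\setminus\{0\}$;
\item[ii)] $\eta_{R^\alpha t}(\lfloor R\,\cdot\rfloor)\to\rho(\cdot,t)$, locally uniformly in $t\le0$;
\item[iii)] $w^b_{R^\alpha t}(\lfloor R\,\cdot\rfloor)\to(\rho(\cdot,t)-b)_+$ and $v^b_{R^\alpha t}(\lfloor R\,\cdot\rfloor)\to(b-\rho(\cdot,t))_+$, for a.e. $t<0$ and all rational $b\in[0,1]$.
\end{itemize}
\end{definition}

The aim of this section is the following alternative.

\begin{theorem}\label{rigid}
Either $\mu=\nu_a$ for some $a$, or almost surely every blow-down has the form \eqref{half}.
\end{theorem}

We begin with some notation. For functions on $\Z^d$, let $\langle\varphi,u\rangle=\sum_x\varphi(x)u(x)$ and
$$\cD\varphi(x):=\sum_ys(y-x)|\varphi(y)-\varphi(x)|,\qquad\kappa^b(x):=\sum_ys(y-x)v^b(y).$$
A particle of $w^b$ at $x$ moves to $y$ at a rate not larger than $s(y-x)$, and it is annihilated at rate exactly $\kappa^b(x)$. No such particle is ever created. Thus, still writing $\cL$ for the coupled generator,
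\begin{equation}\label{kato}
\big|\cL\langle\varphi,w^b\rangle+\langle\kappa^b\varphi,w^b\rangle\big|\le\langle\cD\varphi,w^b\rangle
\end{equation}
for every summable $\varphi$. Splitting the sum at $|y-x|=(R+|x|)/2$, and using $\alpha<1$, we see that
\begin{equation}\label{weight}
\cD\big[(R+|\cdot|)^{-d-\beta}\big](x)\le C_\beta R^{-\beta}(R+|x|)^{-d-\alpha},\qquad R\ge1,\quad0<\beta\le\alpha .
\end{equation}
We put $\varphi_R=\varphi(\cdot/R)$ and $f(x)=(1+|x|)^{-d-\alpha}$. In particular, $\cD f_R\le CR^{-\alpha}f_R$.

Let $\mathcal T$ consist of the functions $f((\cdot-x_0)/r)$, with $x_0$ and $r>0$ rational, and of countably many non-negative functions in $C_c^\infty$ whose span is dense in $W^{1,1}(\R^d)$. For $\varphi\in\mathcal T$ we have $\langle\cD\varphi_R,1\rangle\le C_\varphi R^{d-\alpha}$. Finally, let $\sigma=(1-\alpha)/4$.

\begin{lemma}\label{conc}
Almost surely, for each $\varphi\in\mathcal T$, the following hold for all large integers $R$ and all $b\in[0,1]$ with denominator at most $R$.
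\begin{itemize}
\item[i)] For $u\in\{\eta,w^b,v^b\}$, the martingale part of $R^{-d}\langle\varphi_R,u_t\rangle$ has oscillation at most $R^{-\sigma}$ on $[-R^{\alpha+\sigma},0]$.
\item[ii)] For all $t\in[-R^{\alpha+\sigma},0]$, all $\theta\in\R^d$ and all boxes $Q\subset[-R^2,R^2]^d$ with sides at most $R$,
$$\Big|\sum_{x\in Q}(\xi^b_t(x)-b)e^{i\theta\cdot x}\Big|\le R^{d-\sigma}.$$
\end{itemize}
\end{lemma}

\begin{proof}
The martingales in i) have jumps at most $CR^{-d}$. Their predictable quadratic variation is at most $CR^{-d+\alpha+\sigma}\le CR^{-3\sigma}$. By Bernstein's inequality for martingales, each bound fails with probability at most $Ce^{-cR^\sigma}$.

In ii) it suffices to prove half the bound for $\theta$ in a grid of polynomial size. At a fixed time, by Hoeffding's inequality, a quarter of the bound is exceeded with probability at most $Ce^{-cR^{d-2\sigma}}$. The sum has jumps of size at most $2$, at total rate at most $CR^d$. By stationarity, the expected number of jumps that take it above half the bound is at most $CR^{d+1}e^{-cR^{d-2\sigma}}$.

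There are polynomially many conditions for each $R$, so the Borel--Cantelli lemma applies.
\end{proof}

From now on we work on the event of Lemma \ref{conc}.

\begin{lemma}[Compactness]\label{comp}
Every sequence of integers $R\to\infty$ has a subsequence that defines a blow-down. Every blow-down is an admissible solution.
\end{lemma}

\begin{proof}
By \eqref{H}, we may assume that the kernels converge to some $k$ satisfying \eqref{Hk}. Let $\varphi\in\mathcal T$. Up to an error $R^{-\sigma}$, the function $t\mapsto R^{-d}\langle\varphi_R,\eta_{R^\alpha t}\rangle$ is uniformly Lipschitz on bounded intervals. By \eqref{kato}, and up to the same error, $R^{-d}\langle\varphi_R,w^b_{R^\alpha t}\rangle$ is the sum of a uniformly Lipschitz function and a non-increasing one. The theorems of Arzel\`a--Ascoli and Helly give a subsequence along which $\eta$ has a limit $\rho$, and $w^b$ has a limit $W^b(\cdot,t)$ for every $t$ and $b$. By Lemma \ref{conc} ii), $v^b$ converges to $V^b=W^b+b-\rho$.

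We integrate \eqref{kato} over $[-(rR)^\alpha,0]$, with the test function $\varphi_R$ for $\varphi=f((\cdot-x_0)/r)$. The lower bound in \eqref{H} and Fatou's lemma give
\begin{equation}\label{diss}
\int_{-r^\alpha}^0\int_{B_r(x_0)}\int_{\R^d}\frac{W^b(x,t)V^b(x+z,t)}{|z|^{d+\alpha}}\,dz\,dx\,dt\le Cr^d,
\end{equation}
with $C$ independent of $b,x_0,r$. The function $z\mapsto\int_{B_r(x_0)}W^b(x,t)V^b(x+z,t)\,dx$ is continuous, so for a.e. $t$ it vanishes at $z=0$. Thus $W^bV^b=0$, that is, $W^b=(\rho-b)_+$ and $V^b=(b-\rho)_+$. We have found a blow-down.

The inequality \eqref{diss} holds for any blow-down, and by Fatou's lemma it extends to real $b$. Since
$$\int_0^1(\rho(x)-b)_+(b-\rho(y))_+\,db=\tfrac16(\rho(x)-\rho(y))_+^3,$$
we obtain \eqref{cubic}.

To prove \eqref{weak}, it is enough to take a compactly supported $\varphi\in\mathcal T$ and to pass to the limit, for a.e. $t$, in the bounded quantity $R^{\alpha-d}\cL\langle\varphi_R,\eta\rangle$ at time $R^\alpha t$. The jumps shorter than $\delta R$ or longer than $R/\delta$ contribute $O(\delta^{1-\alpha}+\delta^\alpha)$. Approximating $\varphi$ by step functions, we are reduced to showing that
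$$R^{\alpha-d}\sum_{x\in RA,\ y\in RA'}p(y-x)\eta(x)(1-\eta(y))\to\int_A\int_{A'}k(y-x)\rho(x)(1-\rho(y))\,dy\,dx$$
for two cubes $A,A'$ at positive distance. Here $R^{d+\alpha}p(y-x)$ is bounded. Divide $A\cup A'$ into small cubes $A_i$, and choose rationals $b_i$ so that $\sum_i\int_{A_i}|\rho-b_i|$ is small. Since
$$R^{-d}\sum_{x\in RA_i}|\eta(x)-\xi^{b_i}(x)|\to\int_{A_i}|\rho-b_i|,$$
we may replace $\eta$ by $\xi^{b_i}$ on $RA_i$, and $\rho$ by $b_i$ on $A_i$, with a small error. By Plancherel's identity and Lemma \ref{conc} ii), replacing $\xi^{b_i}$ by $b_i$ costs $O(R^{-\sigma})$. The convergence of the kernels finishes the proof.
\end{proof}

The next lemma turns information on a blow-down into an exact inequality at every site.

\begin{lemma}\label{exact}
Almost surely, the following holds for every blow-down and every rational $b\in[0,1]$. If $\rho^*(0)<b$, then $\eta_0\le\xi_0^b$. If $\rho_*(0)>b$, then $\eta_0\ge\xi_0^b$.
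\end{lemma}

\begin{proof}
The two statements are exchanged by the symmetry between particles and holes, so we prove the first. Define
$$n^b(R):=\sup_{-R^\alpha\le t\le0}R^{-d}\langle f_R,w^b_t\rangle .$$
This is non-increasing in $b$, and $n^b(R)\le2^dn^b(R')$ if $R\le R'\le2R$.

\medskip\noindent{\it Step 1.} Let $R$ be a large integer, and suppose that $0\le a<a+\eps\le a'\le1$, $n^a(R)\le n$ and $R^{-\sigma}\le n\le c\,\eps$. We claim that
\begin{equation}\label{kill}
\kappa^{a'}_t(x)\ge c\,\eps^{1+\alpha/d}n^{-\alpha/d}R^{-\alpha}\qquad\mbox{for }|x|\le R,\ -R^\alpha\le t\le0 .
\end{equation}
Take a cube $Q$ of side $h=\lceil(C'n/\eps)^{1/d}R\rceil\le R$, at distance $h$ from $x$, with $C'$ large. We have $v^{a'}\ge\xi^{a'}-\xi^a-w^a$. Rounding $a$ up and $a'$ down to multiples of $1/R$, Lemma \ref{conc} ii) gives
$$\sum_{y\in Q}v^{a'}_t(y)\ge\eps h^d-CR^{d-\sigma}-CnR^d\ge\eps h^d/2 .$$
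Since $s(y-x)\ge ch^{-d-\alpha}$ on $Q$, \eqref{kill} follows.

\medskip\noindent{\it Step 2.} Let $\omega=\alpha/(d+\alpha)$. There are constants $A$ and $\theta\in\{\frac12,\frac14,\dots\}$ such that, for all large dyadic $R$ and $R^{-\sigma/2}\le n\le1$,
\begin{equation}\label{step}
n^a(R)\le n,\quad a'\ge a+An^\omega\qquad\Longrightarrow\qquad n^{a'}(\theta R)\le n/2 .
\end{equation}
Indeed, put $r=\theta R$ and $\eps=An^\omega/2$. We may assume that $a'<1$ and, decreasing it, that $a'$ is a multiple of $1/r$ with $a'\ge a+\eps$. By \eqref{kill}, $\kappa^{a'}\ge2\Gamma r^{-\alpha}$ in the region considered there. For fixed $\theta$, the constant $\Gamma$ is as large as we please if $A$ is large.

Let $Y(t)=r^{-d}\langle f_r,w_t^{a'}\rangle$. For $|x|>R$ we have $r^{-d}f_r\le C\theta^\alpha R^{-d}f_R$, so these sites contribute at most $C\theta^\alpha n$ to $Y$. By \eqref{kato}, the drift of $Y$ on $[-R^\alpha,0]$ is at most
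$$Cr^{-\alpha}Y-2\Gamma r^{-\alpha}(Y-C\theta^\alpha n)\le-\Gamma r^{-\alpha}(Y-2C\theta^\alpha n).$$
Also $Y(-R^\alpha)\le\theta^{-d}n$. Using Lemma \ref{conc} i) at scale $r$, we find
$$n^{a'}(r)\le e^{-\Gamma(\theta^{-\alpha}-1)}\theta^{-d}n+2C\theta^\alpha n+r^{-\sigma}.$$
We obtain \eqref{step} by choosing first $\theta$ and then $A$.

\medskip\noindent{\it Step 3.} Fix rationals $\rho^*(0)<b_1<b_2<b$. The function $(\rho-b_1)_+$ vanishes near $(0,0)$. Therefore, for small rational $r$,
$$r^{-d}\int f(x/r)(\rho(x,t)-b_1)_+\,dx\le Cr^\alpha,\qquad-2r^\alpha<t<0,$$
where $C$ may depend on $\rho$ and $b_1$, but not on $r$. Choose a time in $(-2r^\alpha,-r^\alpha)$ at which $w^{b_1}$ converges to $(\rho-b_1)_+$. From that time on, \eqref{kato}, Lemma \ref{conc} i) and Gronwall's inequality give $\limsup n^{b_1}(rR)\le Cr^\alpha$ along the sequence of the blow-down. Hence $\liminf_{j\to\infty}n^{b_1}(2^j)=0$.

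Fix a small $\delta$ and a large $R_*$. Take a dyadic $R_0>R_*$ with $n^{b_1}(R_0)\le\delta$, and put
$$R_j=\theta^jR_0,\qquad n_j=2^{-j}\delta+R_j^{-\sigma/2}.$$
Since $n_j/2\le n_{j+1}$, we can iterate \eqref{step} as long as $R_j\ge R_*$. The total increase of the level is at most $2A\sum n_j^\omega\le C(\delta^\omega+R_*^{-\omega\sigma/2})$, which we can make smaller than $b_2-b_1$. So $n^{b_2}(R_j)\le n_j$ for these $j$. Letting $R_0\to\infty$, we conclude that
\begin{equation}\label{poly}
n^{b_2}(R)\le CR^{-\sigma/2}\qquad\mbox{for all large }R .
\end{equation}

\medskip\noindent{\it Step 4.} Let $\beta=\alpha\sigma/(8d)$. By \eqref{poly} and \eqref{kill} with $\eps=b-b_2$, the event
$$\Omega_{b,L}:=\big\{\kappa_t^b(x)\ge\ell^{-\alpha+2\beta}\mbox{ for all }x\mbox{ and }t\le0\big\},\qquad\ell:=L+|t|^{1/\alpha}+|x|,$$
occurs for all large integers $L$. It is therefore enough to prove that, for fixed $b$ and fixed large $L$, $w_0^b\equiv0$ almost surely on $\Omega_{b,L}$.

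Put $F=\ell^{-d-\beta}$. By \eqref{weight}, if $L$ is large,
$$F_t+\cD F\le C\ell^{-\alpha+\beta}F\le\ell^{-\alpha+2\beta}F .$$
Start $\langle F(\cdot,t),w_t^b\rangle$ at time $-T$, and stop it when the inequality defining $\Omega_{b,L}$ first fails. By \eqref{kato}, this is a non-negative supermartingale. Thus
$$\mathbb E\big[\langle F(\cdot,0),w^b_0\rangle\one_{\Omega_{b,L}}\big]\le\sum_xF(x,-T)\le CT^{-\beta/\alpha},$$
and we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Define $a(\eta)=a$ if $\eta(\lfloor R\,\cdot\rfloor)$ converges weakly to the constant $a$ as $R\to\infty$, and $a(\eta)=-1$ if there is no such constant. By Lemma \ref{conc} i), $a(\eta_t)=a(\eta_0)$ almost surely for $t\le0$. Conditioning $\mu$ on a set of values of $a(\eta)$ then gives a stationary measure. Since $\mu$ is extremal, $a(\eta)$ is $\mu$-a.s. constant.

If some blow-down has $\rho_*(0)=\rho^*(0)=a$, Lemma \ref{exact} gives
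\begin{equation}\label{sand}
\eta_0\ge\xi_0^b\ \mbox{ for all }b<a,\qquad\eta_0\le\xi_0^b\ \mbox{ for all }b>a,
\end{equation}
and so $a(\eta_0)=a$. Otherwise, by Theorem \ref{dich}, all the blow-downs have the form \eqref{half}, and $a(\eta_0)=-1$. Hence either the second case holds almost surely, or \eqref{sand} holds almost surely with a deterministic $a$. The latter implies $\mu=\nu_a$.
\end{proof}

The proof shows that $\nu_a$ is the only possible element of $\Ie$ carried by $\{a(\eta)=a\}$. Decomposing $\nu_a$ into extremal measures, we recover the fact that $\nu_a\in\Ie$.

\begin{proof}[Proof of Theorem \ref{MAIN2}]
Take a blow-down along integers $R$ for which the quantity in \eqref{ND} is bounded below by a positive constant. Then $\int_{z\cdot e\ge1}k>0$ for every unit vector $e$, so \eqref{half} is impossible. We conclude by Theorem \ref{rigid}.
\end{proof}

\section{Blocking measures in dimension one}\label{block}

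Let $d=1$, and let $\mu\in\Ie$ be different from all the $\nu_a$. By Theorem \ref{rigid} and Lemma \ref{comp}, the smaller of the two quantities $R^\alpha\sum_{z\ge R}p(\pm z)$ tends to zero. Their sum is bounded below, and each of them changes by $O(1/R)$ from $R$ to $R+1$. So one of them tends to zero, and after a reflection we may assume that
\begin{equation}\label{left}
\sum_{z\ge R}p(-z)=o(R^{-\alpha}).
\end{equation}
Every blow-down is then $\rho=\one_{\{x>0\}}$. We will prove the following.

\begin{theorem}\label{blocking}
In this situation, $\mu$ is a blocking measure and $m_-<\infty$.
\end{theorem}

It is convenient to label the sites by $\Z+\frac12$. A \emph{defect} is a particle to the left of the origin or a hole to its right. We write $\zeta(x)=|\eta(x)-\one_{\{x>0\}}|$. The defects evolve as follows, where $z\ge1$ is the distance between the two sites involved.
\begin{itemize}
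\item A defect jumps to a site without a defect on the same side, at rate $p(z)$ towards the origin and at rate $p(-z)$ away from it.
\item Two defects on opposite sides annihilate at rate $p(z)$.
\item Two sites without defects on opposite sides both acquire one at rate $p(-z)$.
\end{itemize}
For $j\ge0$ we put
\begin{gather*}
D_j:=2^{-j}\sum_{|x|<2^j}\zeta(x)\le2,\qquad\delta_j:=2^{j\alpha}\sum_{z\ge1}p(-z)\min\{2^{-j}z,1\},\\
\pi_j:=2^{j\alpha}\sum_{2^j<z\le2^{j+1}}p(-z)\le\delta_j .
\end{gather*}
By \eqref{left}, $\delta_j\to0$. By the form of the blow-downs, almost surely
\begin{equation}\label{sharp}
\lim_{j\to\infty}\ \sup_{-M2^{j\alpha}\le t\le0}D_j(\eta_t)=0\qquad\mbox{for every }M .
\end{equation}
Our first task is to improve this decay to summability.

\begin{lemma}\label{dini}
There is $\eps>0$ such that, with $G_j:=\{\eta:D_i\le\eps\mbox{ for all }i\ge j\}$,
$$\sum_j\Big(\int_{G_j}D_j\,d\mu+\delta_j\Big)<\infty .$$
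\end{lemma}

\begin{proof}
Let $Z_j=2^{-j}\sum_x(1-2^{-j}|x|)_+\zeta(x)$, so that $D_{j-1}/4\le Z_j\le D_j$. Write $R=2^j$, with $j$ large. The four kinds of transitions contribute to $R^\alpha\cL Z_j$ as follows.

The inward jumps do not decrease $Z_j$. There are $R(2D_{j+1}-D_j)$ defects with $R<|x|<2R$. Since $p(z)=s(z)-p(-z)$, each of them jumps into $|x|<R/2$ at rate at least $R^{-\alpha}(c-C\delta_j-CD_j)$, and this increases $Z_j$ by at least $1/(2R)$.

The outward jumps contribute at least $-\delta_jD_j$.

The creations do not decrease $Z_j$. Those at pairs $(x,x-z)$, with $0<x<R/2$ and $R<z\le2R$, contribute at least $\pi_j(\frac14-D_{j+1})$.

The annihilations whose farthest site satisfies $2^{i-1}\le|x|<2^i$ contribute at least $-C2^{(i-j)(1-\alpha)}D_i^2$ if $i\le j$, and at least $-C2^{(j-i)\alpha}D_iD_j$ if $i>j$.

Altogether, with $\alpha'=\min\{\alpha,1-\alpha\}$,
\begin{equation}\label{LZ}
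2^{j\alpha}\cL Z_j\ge c(2D_{j+1}-D_j)+c\pi_j-C\delta_jD_{j+1}-C\sum_{i\ge0}2^{-\alpha'|i-j|}D_i^2 .
\end{equation}

Take a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ on $[0,\eps]$ and to $0$ on $[2\eps,\infty)$. As $\psi'=0$ wherever $\psi=1$, compactness gives $|\psi'|\le\eps\psi+C_\eps(1-\psi)$. For $j_0\le j\le J$ let
$$\Psi_j:=\prod_{i=j}^J\psi(Z_i),\qquad\Psi_{J+1}:=1,\qquad S:=\sum_{j=j_0}^J\Psi_jD_j .$$
The sequence $\Psi_j$ is non-decreasing. So, for any sequence $(a_i)_{i\in\Z}$ in $[0,4]$, the sums $\sum_{j=j_0}^J\Psi_ja_{j+l}$ and $\sum_{j=j_0}^J\Psi_ja_j$ differ by at most $8|l|$. Moreover $D_j\le8\eps$ if $\Psi_j>0$ and $j<J$. If $j_0$ is large, so that $\delta_j\le\eps$ for $j\ge j_0$, then \eqref{LZ} yields
\begin{equation}\label{sum1}
\sum_{j=j_0}^J2^{j\alpha}\Psi_j\cL Z_j\ge(c-C\eps)S+c\sum_{j=j_0}^J\pi_j\Psi_j-C .
\end{equation}

Next, the jumps of $Z_i$ are at most $2^{1-i}$, and the sum of their absolute values times their rates is at most $C2^{-i\alpha}$. The second derivatives of $Z_j\Psi_j$ with respect to the variables $Z_i$ are bounded by $C_\eps$. Also
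$$\Big|\frac{\partial\Psi_j}{\partial Z_i}\Big|\le\eps\Psi_j+C_\eps(\Psi_{i+1}-\Psi_i).$$
By Taylor's formula,
$$2^{j\alpha}\big|\cL(Z_j\Psi_j)-\Psi_j\cL Z_j\big|\le C\eps\Psi_jD_j+C_\eps\sum_{i=j}^J2^{-\alpha(i-j)}(\Psi_{i+1}-\Psi_i)+C_\eps2^{-j}.$$
The sum over $j$ of the right hand side is at most $C\eps S+C_\eps$. On the other hand, $\int\cL(Z_j\Psi_j)\,d\mu=0$, because $Z_j\Psi_j$ is a local function. Fixing $\eps$ small, we get from \eqref{sum1}
$$\sum_{j=j_0}^J\int\Psi_j(D_j+\pi_j)\,d\mu\le C,$$
uniformly in $J$. Now $\Psi_j=1$ on $G_j$, and $\mu(G_j)\to1$ by \eqref{sharp}. Hence $\sum\int_{G_j}D_j\,d\mu$ and $\sum\pi_j$ are finite. Finally, $\sum\delta_j\le C\sum z^\alpha p(-z)\le C+C\sum\pi_j$.
\end{proof}

Let $\omega_t$ be $\eta_t$ with one particle removed, both evolving under the basic coupling. Add one particle to $\omega$. The position $Y_t$ of the resulting discrepancy, a \emph{second class particle}, jumps from $u$ to $v$ at rate
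\begin{equation}\label{second}
p(v-u)(1-\omega(v))+p(u-v)\omega(v)\le s(v-u).
\end{equation}
We show that this particle is attracted to the origin. For $K\ge1$, a small constant $\eps_1$ and $t\le0$, put
$$\ell(t):=(K^\alpha+\eps_1|t|)^{1/\alpha},\qquad V(u,t):=\min\{u^2/\ell(t)^2,1\}.$$
Let $j(t)$ be the least integer such that $2^{j(t)}\ge2\ell(t)$, and let
$$H_j:=\sum_{i\ge j}2^{-\alpha(i-j)}D_i+\delta_j+2^{-j}.$$

\begin{lemma}\label{lyap}
Let $\mathcal A$ be the jump operator with rates \eqref{second}. There are $\eps_1$ and $C_2$, independent of $K$, such that
\begin{equation}\label{drift}
(\partial_t+\mathcal A)V\le C_2\,\ell(t)^{-\alpha}H_{j(t)}(\eta)
\end{equation}
whenever $\omega$ and $\eta$ differ at no more than one site. Moreover, for the stationary process,
$$I_K:=C_2\int_{-\infty}^0\ell(t)^{-\alpha}H_{j(t)}(\eta_t)\,dt$$
tends to zero in probability as $K\to\infty$.
\end{lemma}

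\begin{proof}
Write $\ell=\ell(t)$, $j=j(t)$, $y=|u|/\ell$ and $z=|v-u|$. If $y>1$, the left hand side of \eqref{drift} is non-positive. Let $y\le1$.

Suppose first that $\omega=\one_{\{x>0\}}$. The inward jumps on the same side then have rate $s(z)-p(-z)$, and all the others have rate $p(-z)$. Since $V$ is bounded by $1$ and $2/\ell$-Lipschitz, the terms with $p(-z)$ add up to at most $C\ell^{-\alpha}\delta_j$. The terms with $s(z)$ are non-positive. Those with $|u|/2\le z<|u|$ add up to at most $-c\ell^{-\alpha}y^{2-\alpha}+C\ell^{-2}$, where the last term takes care of bounded $|u|$.

For a general $\omega$, the rate changes by at most $s(z)$, and only when $v$ is a defect of $\omega$. Let $n=D_j+2^{-j}$. There are at most $4\ell n$ such defects with $z\le\ell$, and for them $|V(v,t)-V(u,t)|\le2yz/\ell+z^2/\ell^2$. They contribute at most $C\ell^{-\alpha}(y\,n^{1-\alpha}+n)$. The defects with $z>\ell$ contribute at most $C\ell^{-\alpha}H_j$.

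Finally, $\partial_tV\le2\eps_1\alpha^{-1}\ell^{-\alpha}y^2$, and Young's inequality gives $Cy\,n^{1-\alpha}\le\frac c2y^{2-\alpha}+C'n$. This proves \eqref{drift} if $\eps_1$ is small.

By \eqref{sharp} with $M=1/\eps_1$, the probability that $\eta_t\in G_{j(t)}$ for all $t\le0$ tends to one as $K\to\infty$. The integral of $\ell^{-\alpha}$ over $\{t:j(t)=j\}$ is bounded, and $G_j\subset G_i$ for $i\ge j$. So the expectation of $I_K$ on this event is at most
$$C\sum_{2^j>K}\Big(\int_{G_j}D_j\,d\mu+\delta_j+2^{-j}\Big),$$
which tends to zero by Lemma \ref{dini}.
\end{proof}

We are ready for Theorem \ref{blocking}. The idea is that a jump of length about $R$ that ends much closer to the origin than it starts changes the number of particles near the origin a time $R^\alpha$ later. This number has bounded variance, so few such jumps can be available.

\begin{proof}[Proof of Theorem \ref{blocking}]
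Fix $K$ such that $\PP(I_K>1/8)<1/32$, and let $F(\eta)=\sum_{|x|<K}\eta(x)$. The functions whose oscillations in the single coordinates are summable form an algebra, which is preserved by $P_T$ and contained in the domain of $\cL$ \cite[Theorem I.3.9]{L85}. Hence $\int\cL\big((P_TF)^2\big)\,d\mu=0$. Differentiating $\int(P_TF)^2\,d\mu$ in $T$, we obtain
\begin{equation}\label{var}
\int\sum_{x,y}p(y-x)\eta(x)(1-\eta(y))\int_0^\infty\big(P_TF(\eta^{xy})-P_TF(\eta)\big)^2dT\,d\mu\le\int F^2d\mu<\infty .
\end{equation}

Let $B_T$ be the event $\{I_K>1/8\}$ for the shifted path $(\eta_{T+t})_{t\le0}$. Since $\mu$ is extremal, the stationary process is ergodic \cite[Theorem B52]{L99}. By the ergodic theorem and dominated convergence, for $\mu$-a.e. $\eta$,
$$\frac1{T_0}\int_{T_0}^{2T_0}\PP(B_T\mid\eta_0=\eta)\,dT\to\PP(B_0)<\frac1{32}\qquad\mbox{as }T_0\to\infty .$$
Fix such an $\eta$, and call $T$ \emph{good} if $\PP(B_T\mid\eta_0=\eta)\le1/8$. For large $T_0$, at least half of the interval $[T_0,2T_0]$ is good.

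Let $\eta(x)=1$ and $\eta(y)=0$. Let $\omega$ be $\eta$ without its particle at $x$, and let $Y^x$, $Y^y$ be the second class particles added to $\omega$ at $x$ and at $y$. Then
\begin{equation}\label{diff}
P_TF(\eta^{xy})-P_TF(\eta)=\PP(|Y_T^y|<K)-\PP(|Y_T^x|<K).
\end{equation}
Let $R\ge2K$, $T\in[\theta R^\alpha,2\theta R^\alpha]$ and $u\in\{x,y\}$. If $|u|=R$, then \eqref{second} gives
$$\PP(|Y_T^u|<K)\le CT\sum_zs(z)\min\{|z|/R,1\}\le C\theta\le\frac18,$$
once $\theta$ is fixed small enough.

Put $\theta'=(\eps_1\theta)^{1/\alpha}/3$, which we may assume smaller than $1/2$. If $|u|\le\theta'R$, then $V(u,-T)\le1/9$. Stop the process $V(Y^u_t,t-T)$, $0\le t\le T$, when the time integral of the right hand side of \eqref{drift} exceeds $1/8$. This can happen only on $B_T$. For good $T$ we get
$$\PP(|Y^u_T|\ge K)\le\frac19+\frac18+\frac18\le\frac38 .$$

Let $\mathcal P$ be the set of pairs $(x,y)$ with $\min\{|x|,|y|\}\le\theta'R_{xy}$, where $R_{xy}:=\max\{|x|,|y|\}$. We have shown that, if $(x,y)\in\mathcal P$ and $R_{xy}$ is large (depending on $\eta$), the absolute value of \eqref{diff} is at least $1/2$ on a set of times of measure at least $\theta R_{xy}^\alpha/2$. By \eqref{var},
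\begin{equation}\label{key}
\sum_{(x,y)\in\mathcal P}R_{xy}^\alpha\,p(y-x)\eta(x)(1-\eta(y))<\infty\qquad\mbox{for $\mu$-a.e. }\eta .
\end{equation}

Consider a defect at $x<0$, with $|x|$ large. By \eqref{H}, \eqref{left} and \eqref{sharp}, the pairs $(x,y)$ with $-\theta'|x|<y<0$ contribute at least a fixed $c>0$ to \eqref{key}. The same is true for a defect at a large $y>0$ and the pairs $(x,y)$ with $0<x<\theta'y$. So there are finitely many defects, and $\mu$ is a blocking measure.

It follows that, for each large $z$, there are at least $cz$ pairs $(x,y)\in\mathcal P$ with $y<0<x$, $x-y=z$ and $\eta(x)(1-\eta(y))=1$. For them $R_{xy}\ge z/2$. Thus \eqref{key} gives $m_-<\infty$.
\end{proof}

It remains to prove the converse.

\begin{lemma}\label{exist}
Under the assumptions of Theorem \ref{MAIN}, let $m_-<\infty$. Then the extremal stationary blocking measures are the translates of one measure.
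\end{lemma}

\begin{proof}
Let $\Xi_n$ be the countable set of the configurations with finitely many defects, and with $n$ more on the right than on the left. Since $\sum zp(-z)<\infty$, defects are created at a bounded total rate. Hence the process started in $\Xi_n$ is a non-explosive Markov chain on $\Xi_n$. Note also that \eqref{left} holds.

On $\Xi_0$, let $N$ be the number of defects on each side, and let $W=\sum_x|x|^\alpha\zeta(x)$. The creations contribute at most $2m_-$ to $\cL W$. The outward jumps contribute at most $C\sum|x|^{\alpha-1}\zeta(x)\le CN^\alpha$. All the other transitions decrease $W$. Fix a large $M$, and let $N$ be large.

A defect with $|x|\ge MN$ jumps inwards to a distance smaller than $|x|/2$ from the origin at rate at least $|x|^{-\alpha}(c-C/M-o(1))$. It therefore contributes at most $-c$. If one side has at least $N/2$ such defects, their total contribution is at most $-cN$.

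Otherwise, each side has at least $N/5$ defects with $N/4\le|x|<MN$. By \eqref{H} and \eqref{left}, these annihilate at a total rate at least $cN^{1-\alpha}$, and each annihilation decreases $W$ by at least $cN^\alpha$.

We conclude that $\cL W\le C-cN$ on all of $\Xi_0$. Start the chain from $\one_{\{x>0\}}$. Dynkin's formula, localized to finite sets, gives $t^{-1}\int_0^t\mathbb EN(\eta_r)\,dr\le C$. The number of defects is lower semicontinuous, so any weak limit of the Ces\`aro averages is a stationary blocking measure. Conditioning and translating, we find a stationary probability $\mu_n$ on each $\Xi_n$.

All the large positive integers belong to the support of $p$, so our assumption implies that $1$ is a sum of points of the support. If $\eta(x)=1$, $\eta(y)=0$ and a self-avoiding path of allowed steps goes from $x$ to $y$, then $\eta^{xy}$ can be reached from $\eta$. This follows by induction on the length of the path: the step out of $x$ is made first if its target is empty, and last otherwise. Thus any particle followed by a hole can be exchanged with it, and every state of $\Xi_n$ leads to $\one_{\{x>n\}}$. Therefore $\mu_n$ is the only stationary probability on $\Xi_n$. It is then extremal, it is a translate of $\mu_0$, and every stationary blocking measure is a mixture of the $\mu_n$.
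\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We know that $\nu_a\in\Ie$ for all $a$. By Theorem \ref{blocking}, any other element of $\Ie$ is either a blocking measure, and then $m_-<\infty$, or the mirror image of one, and then $m_+<\infty$. This proves i). Since $m_+$ and $m_-$ cannot both be finite, Lemma \ref{exist} gives ii) and iii).
\end{proof}

\section{Further results}

Whether a stationary profile measure can fail to be a blocking measure is asked in \cite[Section 1]{BL}, for jumps of finite mean. For our class of laws, the answer is obtained by decomposing the measure into the extremal ones of Theorem \ref{MAIN}.

\begin{corollary}
Under the assumptions of Theorem \ref{MAIN}, every stationary profile measure is a blocking measure, and one exists if and only if $m_-<\infty$.
\end{corollary}

For totally asymmetric jumps, which is the one-dimensional model of \cite{SS}, the step configurations do not move, and the classification becomes explicit.

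\begin{corollary}
Let $p(z)=c\,z^{-1-\alpha}$ for $z\ge1$ and $p(z)=0$ otherwise, with $0<\alpha<1$. Then $\Ie$ consists of the $\nu_a$ and of the point masses at the configurations $\one_{\{x>n\}}$, $n\in\Z$.
\end{corollary}

\begin{remark}
Let $p(z)\asymp z^{-1-\alpha}$ and $p(-z)\asymp z^{-1-\beta}$ for $z\ge1$, with $0<\alpha<1$ and $\beta\ge\alpha$. By Theorem \ref{MAIN}, there are stationary measures other than mixtures of Bernoulli measures exactly when $\beta>1+\alpha$. For jumps of finite mean, no stationary blocking measure exists if $\sum_{z\ge1}z^2p(-z)=\infty$, see \cite{BLM}. The range $1+\alpha<\beta\le2$ shows that this statement does not extend to jumps of infinite mean.
\end{remark}

\begin{remark}
Our results do not cover all the laws of infinite mean. The restriction $\alpha<1$ is essential in Lemma \ref{growth} and in \eqref{weight}, and the pointwise lower bound on $s$ is used in \eqref{diss} and \eqref{kill}. We leave open the borderline case $\alpha=1$, as well as the laws whose symmetrization is not comparable to a power.
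\end{remark}

\end{document}
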